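\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\bk}{\mathbf k}
\newcommand{\bg}{\mathbf g}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Vertex representations and projective characters]
{Twisted vertex representations and projective characters of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

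\begin{abstract}
We realize the twisted vertex representations of the affine and toroidal Lie algebras of ADE type on class functions of wreath products, for every automorphism of the root lattice. The earlier realizations treat the automorphisms $\pm1$. We also determine the split classes and the complete projective character table of $G\wr S_n$, for every finite group $G$ and every $2$-cocycle. Both results rest on twisted characters of wreath product superalgebras.
\end{abstract}

\maketitle

\section*{Introduction}

The characters of the wreath products $\G_n=\G^n\rtimes S_n$, for $\G$ a finite subgroup of $SL_2(\C)$, carry the homogeneous vertex representation of the affine Lie algebra which the McKay correspondence attaches to $\G$ \cite{FJW1}. Frenkel, Jing and Wang \cite{FJW2} obtained the representation twisted by the automorphism $-1$ of the root lattice from a double cover of $\G_n$. They asked for similar realizations of other vertex constructions. Jing and Wang \cite{JW} obtained the same twist from a double cover $\widetilde H\G_n$ of $(\G\times\Z_2)\wr S_n$, and computed the spin characters of that group on the even classes.

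The character tables of these two covers were completed by Hu and Jing \cite{HJ1,HJ2}; see also \cite{HH} and the recent recursion rule \cite{KR}. All cocycles have been treated when the base group is cyclic \cite{R2,St2,MJ,HHH}, and general algorithms based on induction appear in \cite{DF}. For an arbitrary base group $G$ there are many more cocycles \cite{R1}, since different copies of $G$ may commute up to any skew-symmetric bicharacter. We know of no character formula in that generality.

In this paper we extend each of the two main results of \cite{JW} to its whole range. First, we replace $-1$ by an \emph{arbitrary} automorphism $\nu$ of the root lattice. We realize the $\nu$-twisted basic representation of Lepowsky \cite{L} and Kac--Peterson \cite{KP}, and its toroidal extension, by induction and restriction operators (Theorems \ref{T:affine} and \ref{T:toroidal}). This reaches every twisted affine Lie algebra, including $D_{2k}^{(2)}$ and $D_4^{(3)}$, which the twist $-1$ cannot produce. Secondly, for \emph{every} finite group $G$ and \emph{every} class in $H^2(G\wr S_n,\C^\times)$, we find the split conjugacy classes, the irreducible projective characters, and their values on all classes (Theorems \ref{T:split}, \ref{T:table} and Proposition \ref{P:kappa}).

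The common tool is the twisted character $x\mapsto\str(Jx)$, where $J$ intertwines a supermodule with its twist by a linear character $\chi$. The spin characters of \cite{JW} are the case where $\chi$ is the parity. Other choices of $\chi$ give the other Fock spaces. Moreover, on each coset of the commutator subgroup, an irreducible projective character is a multiple of one twisted character, with $\chi$ depending on the coset.

The scope of the first result is as follows. We identify group theoretic operators with Lepowsky's, and we quote his commutation relations. For the McKay group $\G$ and any $\nu$, the Fock space consists of class functions on the groups $\G_n$. We show that it is the space of twisted characters of a larger wreath product when $\pm\nu$ is a diagram automorphism, which suffices for all twisted affine types. For the remaining $\nu$, our realization by twisted characters uses another base group, built from the root system.

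Several ideas are borrowed. Folding by twisted traces follows Lusztig \cite{Lu}. Reducing a skew-symmetric bicharacter to a sign rule is due to Scheunert \cite{Sch}. Lemma \ref{L:norm} is a super version of Stembridge's formula for the difference characters of $G(m,p,n)$ \cite{St1}, and changing the cocycle by means of associators and Clifford algebras extends his method in \cite{St2}.

The paper is arranged as follows. Sect.~\ref{S:classes} describes the cocycles and the split classes. Sect.~\ref{S:twisted} computes twisted characters. Sect.~\ref{S:fock} constructs the Fock spaces, and Sect.~\ref{S:vertex} the vertex representations. Sect.~\ref{S:table} gives the character tables.

\section{The split conjugacy classes of $G_n$}\label{S:classes}

In this section we put every cocycle of $G_n=G\wr S_n$ into a normal form and find its split classes.

\subsection{Definitions}
Write $g^{(u)}$ for $g\in G$ placed in the $u$th factor, and $s_u=(u,u+1)$. Put
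\[
\omega_k=s_{k-1}\cdots s_1,\qquad x_k(g)=g^{(k)}\omega_k=\omega_kg^{(1)}\in G_k .
\]
For a composition $\bk=(k_1,\dots,k_r)$ of $n$ and $\bg\in G^r$, let $x_\bk(\bg)\in G_n$ be the product of the $x_{k_t}(g_t)$, placed on consecutive blocks. Every element of $G_n$ is conjugate to one of these \cite{M}.

Let $A=G^{\rm ab}\oplus\Z_2\ve$, written additively. Define the homomorphism $\deg:G_n\to A$ by $\deg g^{(u)}=\bar g$ and $\deg s_u=\ve$. Let $p':A\to\Z_2$ be the coefficient of $\ve$.

For $\alpha\in H^2(G_n,\C^\times)$, an \emph{$\alpha$-character} is a character of the twisted group algebra $\C^\alpha[G_n]$. We denote group elements and chosen lifts to this algebra by the same letters. If $x,y\in G_n$ commute, the commutator of their lifts is a scalar $[x,y]$. It is multiplicative in $x$, $y$ and $\alpha$, and invariant under simultaneous conjugation. The class of $x$ is \emph{split} if $[y,x]=1$ for all $y$ centralizing $x$. The $\alpha$-characters vanish on all other classes.

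\subsection{The cocycles}
Let $B=\C^{\alpha_0}[G]$ be a twisted group algebra. Let $p:A\to\Z_2$ be a homomorphism with $p(\ve)=0$, and give $B$ the parity $|g|=p(\bar g)$. Using the tensor product of superalgebras, form
\[
B_n=B^{\otimes n}\rtimes S_n .
\]
This is a twisted group algebra of $G_n$. For a bicharacter $\sigma$ of $A$, let $\C^\sigma[A]$ have the basis $u_a$ with $u_au_b=\sigma(a,b)u_{a+b}$. In the ordinary tensor product $B_n\otimes\C^\sigma[A]$, the elements $x\otimes u_{\deg x}$ span another twisted group algebra $B_n^\sigma$ of $G_n$.

By Schur \cite{Sc}, $H^2(S_n,\C^\times)$ is trivial for $n\le3$. For $n\geq4$ it has one nontrivial class $\varsigma$, for which disjoint transpositions anticommute.

\begin{proposition}[cf. \cite{R1}]\label{P:cocycle}
Let $n\ge2$. Every $\alpha\in H^2(G_n,\C^\times)$ is the class of some $B_n^\sigma$ multiplied by $\varsigma^\kappa$, where $\kappa=1$ if $n\geq4$ and $[s_1,s_3]=-1$, and $\kappa=0$ otherwise. Elements $x,y$ with disjoint supports satisfy $[x,y]=\beta(\deg x,\deg y)$, where
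\begin{equation}\label{E:beta}
\beta(a,b)=(-1)^{p(a)p(b)+\kappa p'(a)p'(b)}\,\sigma(a,b)/\sigma(b,a).
\end{equation}
\end{proposition}

\begin{proof}
Attach four invariants to $\alpha$: the number $\kappa$, the restriction $\alpha_1$ to $G^{(1)}$, the bicharacter $b(g,h)=[g^{(1)},h^{(2)}]$, and the character $\epsilon(g)=[g^{(1)},s_2]=\pm1$. Put $\epsilon=1$ if $n=2$.

Suppose all four are trivial, and lift $S_n$ and $G^{(1)}$ homomorphically. Since $\epsilon=1$, the stabilizer of $1$ in $S_n$ centralizes the lift of $G^{(1)}$. Conjugation therefore gives well defined lifts of all $G^{(u)}$, permuted by $S_n$. They commute with each other since $b=1$. So $\alpha=1$, and hence the invariants determine $\alpha$ in general.

Conjugation by $s_1$ gives $b(g,h)b(h,g)=1$. Thus $b(g,g)=(-1)^{p(\bar g)}$ defines a homomorphism $p$. The formulas
\[
\beta_0(\bar g,\bar h)=(-1)^{p(\bar g)p(\bar h)}b(g,h),\qquad \beta_0(\bar g,\ve)=\epsilon(g)
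\]
define an alternating bicharacter of $A$. Its upper triangular part $\sigma$, with respect to a decomposition of $A$ into cyclic groups, satisfies $\sigma(a,b)/\sigma(b,a)=\beta_0(a,b)$. Take $\alpha_0=\alpha_1\sigma^{-1}$ on $G$. Then the class of $B_n^\sigma$ times $\varsigma^\kappa$ has the same invariants as $\alpha$. Formula \eqref{E:beta} is the product of the commutators for $B_n$, $\varsigma^\kappa$ and $\sigma$.
\end{proof}

The case of \cite{JW} is $G=\G\times\Z_2$, with $p$ the second projection, $\alpha_0=\sigma=1$ and $\kappa=0$. In \cite{FJW2} only $\kappa$ is nontrivial.

\subsection{Split classes}

\begin{theorem}\label{T:split}
Let $x=x_\bk(\bg)$, $a_t=\bar g_t+(k_t-1)\ve$ and $a=\sum_ta_t$. The class of $x$ is split if and only if the following hold for every $t$.
\begin{enumerate}
\item $\beta(a_t,a-a_t)=1$.
\item $[h^{(1)},g_t^{(1)}]\,\beta\big(\bar h,\,k_ta+(k_t-1)\bar h-\bar g_t\big)=1$ for all $h\in C_G(g_t)$.
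\item If $\beta(a_t,a_t)\beta(\ve,a)^{k_t}=-1$, then there is no $t'\ne t$ with $k_{t'}=k_t$ and $g_{t'}$ conjugate to $g_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that conjugate $g_t$ are equal. Let $y_t$ be the $t$th factor of $x$. The centralizer of $x$ is generated by the $y_t$, the elements $\hat h=(h,\dots,h)$ on the $t$th block with $h\in C_G(g_t)$, and the involutions $w$ exchanging two blocks with the same $(k_t,g_t)$. We compute their commutators with $x$.

For $y_t$ we get the number in (1). Next, if $y$ and $y'$ have disjoint supports and are exchanged by an involution $w$, we can choose lifts which $w$ also exchanges. Hence
\begin{equation}\label{E:swap}
[w,yy']=\beta(\deg y,\deg y).
\end{equation}
For a block exchange this gives $[w,x]=\beta(a_t,a_t)\beta(k_t\ve,a-2a_t)$, the number in (3).

Finally put $k=k_t$ and $g=g_t$. By \eqref{E:swap}, each $s_u$ inside the block has $[\hat h,s_u]=\beta(\bar h,\bar h)\beta(\bar h,\ve)^{k-2}$. Since $(k-1)(k-2)$ is even,
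\[
[\hat h,y_t]=[h^{(1)},g^{(1)}]\,\beta(\bar h,\bar g)^{k-1}\beta(\bar h,\bar h)^{k-1}.
\]
The other blocks contribute $\beta(k\bar h,a-a_t)=\beta(\bar h,ka-k\bar g)$. The product is the number in (2).
\end{proof}

\section{Twisted characters of supermodules over $B_n$}\label{S:twisted}

In this section we reduce twisted characters of $B_n$ to those of $B$ and to classical character values. Tensor products of superspaces and maps, and the action of $S_n$ on them, obey the sign rule. We write $\Pi$ for the parity operator and $\str f=\tr\Pi f$.

\subsection{Intertwiners}
The group $X=\Hom(A,\C^\times)$ acts on each $B_n$ by $x^\chi=\chi(x)x$ for $x\in G_n$, where $\chi(x)$ means $\chi(\deg x)$. Throughout, $e\in\{0,1\}$ is defined by $\chi(\ve)=(-1)^e$. A \emph{$\chi$-intertwiner} between supermodules is a homogeneous linear map $J$ with
\[
Jx=(-1)^{|J||x|}x^\chi J\qquad(x\in B_n).
\]
If $J$ maps a supermodule to itself, its \emph{twisted character} is $\tau_J(x)=\str(Jx)$. An even $J$ with $J^m=1$ extends the action to a projective action of $G_n\times\Z_m$, and then $\tau_J$ is the supercharacter on a generating coset.

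Let $y,y'$ be homogeneous elements of one factor of a subalgebra $B_{k_1}\otimes\dots\otimes B_{k_r}$ of $B_n$. Moving $y$ once around the supertrace gives
\[
\tau_J(\cdots\otimes yy'\otimes\cdots)=(-1)^{|y||y'|}\tau_J(\cdots\otimes y'y^\chi\otimes\cdots).
\]
In particular, for homogeneous $x$ and a group element $y$ in that factor,
\begin{align}
\tau_J(\cdots\otimes x^\chi\otimes\cdots)&=\tau_J(\cdots\otimes x\otimes\cdots),\label{E:inv}\\
\tau_J(\cdots\otimes yxy^{-1}\otimes\cdots)&=(-1)^{|y|(|x|+1)}\chi(y)\,\tau_J(\cdots\otimes x\otimes\cdots).\label{E:conj}
\end{align}
So $\tau_J$ is determined by its values at $x_\bk(\bg)=x_{k_1}(g_1)\otimes\dots\otimes x_{k_r}(g_r)$. Here $x_k(b)=b^{(k)}\omega_k$ makes sense for all $b\in B$.

We also use the standard identity
\begin{equation}\label{E:cyc}
\str\big((f_1\otimes\dots\otimes f_d)\,\omega_d\big)=\str(f_1\cdots f_d)
\end{equation}
for homogeneous maps $f_u:V_{u+1}\to V_u$, $u\in\Z_d$. For even maps it is checked in a homogeneous basis. The general case follows by extending scalars to a Grassmann algebra.

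\subsection{Induced intertwiners}
For supermodules $V$ over $B_n$ and $V'$ over $B_{n'}$, let $V\circ V'$ be the supermodule over $B_{n+n'}$ induced from $V\otimes V'$. Two $\chi$-intertwiners $J,J'$ give the $\chi$-intertwiner
\[
J\circ J':\ \pi\otimes v\longmapsto\chi(\pi)\,\pi\otimes(J\otimes J')v\qquad(\pi\in S_{n+n'}).
\]
Let $w$ be the permutation moving the first block behind the second. The \emph{reordering} $R:V\circ V'\to V'\circ V$ is the isomorphism sending $w\otimes v$ to $1\otimes\omega_2v$. From the definitions,
\begin{equation}\label{E:R}
R\,(J\circ J')=(-1)^{|J||J'|+enn'}(J'\circ J)\,R.
\end{equation}
We use the same notation for several factors.

\begin{lemma}\label{L:prod}
Let $J=J_1\circ\dots\circ J_s$, where $J_o$ is a $\chi$-intertwiner of a $B_{n_o}$-supermodule $V_o$ with itself. Then
\[
\tau_J(x_\bk(\bg))=(-1)^{\sum_{o<o'}|J_o||J_{o'}|}\sum_f(-1)^{N(f)}\prod_{o}\tau_{J_o}(x^{f,o}).
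\]
Here $f:\{1,\dots,r\}\to\{1,\dots,s\}$ satisfies $\sum_{f(t)=o}k_t=n_o$, the element $x^{f,o}$ is the ordered tensor product of the $x_{k_t}(g_t)$ with $f(t)=o$, and
\[
N(f)=\sum_{t<t',\ f(t)>f(t')}\big(|g_t||g_{t'}|+ek_tk_{t'}\big).
\]
\end{lemma}

\begin{proof}
The induced module is the direct sum, over shuffles $\pi$, of the $J$-stable spaces $\pi\otimes\bigotimes V_o$. Those stable under $x=x_\bk(\bg)$ correspond to the maps $f$. For such a shuffle, $\chi(\pi)\pi^{-1}x\pi=(-1)^{N(f)}\bigotimes_ox^{f,o}$. The remaining sign comes from multiplying $\bigotimes J_o$ by $\bigotimes x^{f,o}$, since $|x^{f,o}|=|J_o|$ in each nonzero term.
\end{proof}

\begin{lemma}\label{L:norm}
Let $1_u$ $(u\in\Z_d)$ be orthogonal even central idempotents of $B$ with $1_{u+1}^\chi=1_u$. Let $V_u$ be a $B_h$-supermodule on which $1_u^{\otimes h}$ acts as the identity, and let $J_u:V_{u+1}\to V_u$ be $\chi$-intertwiners. On $M=V_1\circ\dots\circ V_d$ put $J=(J_1\circ\dots\circ J_d)R$, where $R$ moves $V_1$ to the end. If $d\mid k_t$ and $\chi(x_{k_t}(g_t))=1$ for all $t=1,\dots,r$, then
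\[
\tau_J(x_\bk(\bg))=(-1)^{e\binom d2\binom h2}\,d^{\,r}\,\tau_{J_1\cdots J_d}(x_{\bk/d}(\bg)).
\]
Otherwise $\tau_J(x_\bk(\bg))=0$.
\end{lemma}

\begin{proof}
On $M$ we may replace $g_t$ by $\sum_ug_t1_u$. By \eqref{E:inv}, the contribution of $g_t1_{u+1}$ is $\chi(x_{k_t}(g_t))$ times that of $g_t1_u$. So the value is zero unless all these scalars are $1$. In that case it equals $d^r\tau_J(x)$, where $x=x_\bk(\mathbf b)$ and $b_t=g_t1_1$.

For $f:\{1,\dots,dh\}\to\Z_d$, let $M_f$ be the image of $1_{f(1)}\otimes\dots\otimes1_{f(dh)}$. Then $M=\bigoplus M_f$ and $JM_f\subset M_{f-1}$. Hence $M_f$ contributes to $\tau_J(x)$ only if $f$ equals $1$ at the start of each block of $\bk$ and increases by $1$ cyclically around it. This forces $d\mid k_t$ and $f(u)=u$.

The remaining summand is $\pi\otimes\bigotimes V_u$, where $\pi((u-1)h+y)=(y-1)d+u$ for $1\le u\le d$ and $1\le y\le h$. The permutation $\pi$ has $\binom d2\binom h2$ inversions. Put $x'=x_{\bk/d}(\mathbf b)$, and let $w$ move the first $h$ letters to the end. Then $x\pi=\pi w\,(x'\otimes1\otimes\dots\otimes1)$. So $Jx$ acts on this summand as $\chi(\pi)(J_1\otimes\dots\otimes J_dx')\,\omega_d$, and \eqref{E:cyc} finishes the proof.
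\end{proof}

\subsection{Classical character values}\label{SS:classical}
Let $Cl_h$ be the Clifford superalgebra on odd generators $c_u$ with $c_u^2=1$, and write $c$ for the generator of $Cl_1$. Put $Y_h=Cl_h\rtimes S_h$. We write $N_\mu$ both for the Specht modules of $S_h$, regarded as even, and for the simple supermodules of $Y_h$. The latter are indexed by the strict partitions $\mu$ of $h$. They have an odd endomorphism $F$, normalized by $F^2=1$, exactly when the length $l(\mu)$ is odd \cite{Sg}.

We need the following values, where $\langle\ ,\ \rangle$ is the Hall form and $p_\bk$ is a product of power sums. Items (a) and (b) are due to Frobenius \cite{JK,M}, and (c) to Sergeev \cite{Sg}.
\begin{itemize}
\item[(a)] For $S_h$, one has $\tr x_\bk(1)=\langle s_\mu,p_\bk\rangle$.
\item[(b)] Let $\mu$ be self-conjugate, with diagonal hooks $\mathbf h=(h_1>\dots>h_l)$. There is an involution $K_\mu$ of $N_\mu$ anticommuting with the transpositions such that
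\[
\tr K_\mu x_{\mathbf h}(1)=\sqrt{(-1)^{(h-l)/2}h_1\cdots h_l},
\]
and this trace vanishes on every other cycle type.
\item[(c)] For $Y_h$, one has $\tr x_\bk(1)=2^{-\lfloor l(\mu)/2\rfloor}\langle Q_\mu,p_\bk\rangle$. The trace vanishes if an entry $1$ is replaced by $c$.
\item[(d)] For $Y_h$, put $l=l(\mu)$, and let $\tau=\tau_1$ for even $l$ and $\tau=\tau_F$ for odd $l$. Then $\tau$ is supported on the class of $y=x_\mu(c,\dots,c)$ in $\Z_2\wr S_h$. With a suitable choice of the grading or of the sign of $F$,
\[
\tau(y)=(2\sqrt{-1})^{\lceil l/2\rceil}\sqrt{\mu_1\cdots\mu_l}.
\]
For odd $l$ one has $\tau_1=\tau_{\Pi F}=0$.
\end{itemize}

Item (d) is a form of Schur's theorem that the difference character attached to $\mu$ is supported on the cycle type $\mu$ \cite{Sc} (cf. \cite{St2,HJ2}). Indeed, under $Y_h\cong Cl_h\otimes\C^\varsigma[S_h]$ \cite{Y}, the supertrace $\tau$ is a product of a supertrace of $Cl_h$ and that difference character. Conjugation by $c^{\otimes k}$ in \eqref{E:conj} excludes factors $x_k(1)$. The orthogonality relations then show that $\tau(y)\tau(y^{-1})$ is $\prod2\mu_t$ for even $l$ and $-2\prod2\mu_t$ for odd $l$. As $y^{-1}$ is conjugate under $S_h$ to $(-1)^{\binom l2}y$, the value follows. The last assertion follows by conjugating with $F$.

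\subsection{The supermodules $M_\la$}\label{SS:M}
Write $B=\bigoplus_{i\in I}B^i$ as a sum of simple superalgebras. Either $B^i=\End U_i$ for a superspace $U_i$ (type $M$), or $B^i=\End U_i\otimes Cl_1$ with $U_i$ even (type $Q$). Accordingly $(B^i)_h$ is the tensor product of $\End U_i^{\otimes h}$ with $\C[S_h]$ or $Y_h$, with $S_h$ embedded diagonally.

Let $\Lambda_n$ be the set of partition-valued functions $\la$ on $I$ of total size $n$, with $\la(i)$ strict for $i$ of type $Q$. Order $I$ and put
\[
V_i=U_i^{\otimes|\la(i)|}\otimes N_{\la(i)},\qquad M_\la=V_{i_1}\circ V_{i_2}\circ\cdots.
\]
The algebra $B_n$ is a direct sum of matrix algebras over the $\bigotimes_i(B^i)_{n_i}$ with $\sum n_i=n$. Hence $B_n=\bigoplus_{\la\in\Lambda_n}\cS_\la$, where the simple superalgebra $\cS_\la$ is identified with the image of $B_n$ in $\End M_\la$.

Let $q=q(\la)$ be the number of $i$ of type $Q$ with $l(\la(i))$ odd. Each gives an odd endomorphism $F_i$ of $M_\la$. Their $2^q$ ordered products $F_E$ form a basis of the supercommutant of $\cS_\la$, and
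\begin{equation}\label{E:End}
\End M_\la=\bigoplus_EF_E\,\cS_\la .
\end{equation}
Both statements hold for each $V_i$, and they pass to tensor products and matrix algebras.

An element $\chi\in X$ maps $B^i$ onto some $B^{\chi i}$. By the Skolem--Noether theorem we obtain invertible $\chi$-intertwiners $j^{\otimes h}\otimes K$ on $U_i^{\otimes h}\otimes N_\mu$, as follows.

In type $M$ there is an invertible $\chi$-intertwiner $j:U_i\to U_{\chi i}$, and $j^{\otimes h}s_u=(-1)^{|j|}s_uj^{\otimes h}$. If $e+|j|$ is even, take $K=1$. Otherwise $K$ maps $N_\mu$ to $N_{\mu'}$, where $\mu'$ is the conjugate partition. We take $K=K_\mu$ if $\mu=\mu'$. If not, we take the identity of the underlying space, having chosen $N_{\mu'}=N_\mu\otimes\mathrm{sgn}$.

In type $Q$, $\chi$ acts on $\End U_i$ as conjugation by some $j:U_i\to U_{\chi i}$, and sends $c$ to $(-1)^{e'}c$. Put $C=c_1\cdots c_h$. Then $Cs_u=-s_uC$ and $Cc_u=(-1)^{h-1}c_uC$. So we may take $K=\Pi^{e+e'}C^e$ on $N_\mu$, or its product with $F$ when $F$ exists.

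Consequently $\cS_\la^\chi=\cS_{\chi\la}$, where
\begin{equation}\label{E:action}
(\chi\la)(\chi i)=\begin{cases}\la(i)'&\text{if $i$ has type $M$ and $e+|j|$ is odd},\\ \la(i)&\text{otherwise}.\end{cases}
\end{equation}

\begin{lemma}\label{L:local}
Let $J=j^{\otimes h}\otimes K$ map $U_i^{\otimes h}\otimes N_\mu$ to itself. In type $M$,
\[
\tau_J(x_\bk(\bg))=(-1)^{\sum_{t<t'}|g_t||g_{t'}|}\,\tr\big(Kx_\bk(1)\big)\prod_t\str_{U_i}(j^{k_t}g_t).
\]
In type $Q$, writing the image of $g$ in $B^i$ as $\dot g\otimes c^{|g|}$,
\[
\tau_J(x_\bk(\bg))=\str\big(Kx_\bk(c^{|g_1|},\dots,c^{|g_r|})\big)\prod_t\tr_{U_i}(j^{k_t}\dot g_t).
\]
\end{lemma}

\begin{proof}
One of $U_i$ and $N_\mu$ is even, so the supertrace factors. Apply \eqref{E:cyc} to each cycle on $U_i^{\otimes h}$. Separating the cycles costs the sign $(-1)^{\sum_{t<t'}|g_t|k_{t'}|j|}$. In type $M$, a nonzero term has $k_{t'}|j|\equiv|g_{t'}|$.
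\end{proof}

The traces involving $K$ are given by (a)--(d) and \eqref{E:conj}, after absorbing a possible factor $C$ into the argument.

\section{Twisted class functions as a Fock space}\label{S:fock}

In this section we attach a Fock space to a lattice automorphism $\nu$ of finite order, and identify it with a space of twisted characters.

\subsection{Class functions on $\G_n$}
We recall some facts from \cite{M,FJW1}. Let $\G$ be a finite group and $R(\G_n)$ the space of class functions on $\G_n$. For $\g\in R(\G)$, let $p_k(\g)\in R(\G_k)$ take the value $k\g(g)$ at $x_k(g)$ and vanish on the other cycle types. Under induction, $R_\G=\bigoplus_nR(\G_n)$ is the symmetric algebra on $\bigoplus_kp_k(R(\G))$. The product $\prod_tp_{k_t}(\g_t)$ is supported on the cycle type $\bk$. There it is a nonzero multiple of $\prod_t\g_t(g_t)$, symmetrized over cycles of equal length. Define $\eta_n(\g)$ by
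\[
\sum_{n\ge0}\eta_n(\g)z^n=\exp\sum_{k\ge1}\frac{p_k(\g)}kz^k .
\]
Its value at $x_\bk(\bg)$ is $\prod_t\g(g_t)$. It is a virtual character when $\g$ is.

Fix a self-dual virtual character $\xi$ of $\G$, and put $\langle f,f'\rangle_\xi=\langle\eta_n(\xi)f,f'\rangle_{\G_n}$. For $f\in R(\G_k)$, let $f^\perp$ be restriction from $\G_n$ to $\G_k\times\G_{n-k}$ followed by $\langle f,\cdot\rangle_\xi$. The map $f\mapsto f^\perp$ is an algebra homomorphism. The operator $p_k(\g)^\perp$ is the derivation sending $p_l(\g')$ to $k\delta_{kl}\langle\g,\g'\rangle_\xi$.

\subsection{The space $R^\nu_\G$}
Let $\Sigma$ be a set of irreducible characters of $\G$, and put $P=\Z\Sigma$. Let $\nu$ be an automorphism of $P$ preserving $\langle\ ,\ \rangle_\xi$, with $\nu^m=1$. Fix a primitive $m$th root of unity $\zeta$. Denote by $P_{(k)}$ the $\zeta^k$-eigenspace of $\nu$ in $P\otimes\C$, and by $\g_{(k)}$ the component of $\g$ in it.

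Let $R^\nu(\G_n)$ consist of the class functions $f$ such that $f(x_\bk(\bg))$, as a function of each $g_t$, lies in $P_{(-k_t)}$. Put $R^\nu_\G=\bigoplus_nR^\nu(\G_n)$. For $\g\in P$ define
\begin{equation}\label{E:basic}
\eta_n^\nu(\g)=\sum_{n_0+\dots+n_{m-1}=n}\zeta^{\sum un_u}
\Ind_{\G_{n_0}\times\dots\times\G_{n_{m-1}}}^{\G_n}\bigotimes_u\eta_{n_u}(\nu^u\g).
\end{equation}
With class functions acting by the induction product, set
\[
H_+(\g,z)=\sum_{n\ge0}\eta_n^\nu(\g)z^n,\qquad H_-(\g,z)=\sum_{n\ge0}\eta_n(-\g)^\perp z^{-n}.
\]
For $k>0$ put $a_{-k}(\g)=p_k(\g_{(-k)})$ and $a_k(\g)=\frac1mp_k(\g)^\perp$.

\begin{proposition}\label{P:fock}
The space $R^\nu_\G$ is the symmetric algebra on the sum of the $p_k(P_{(-k)})$, $k\geq1$. It is generated by the $\eta^\nu_n(\g)$ with $\g\in\Sigma$. On it,
\begin{gather*}
[a_k(\g),a_l(\g')]=\frac km\,\delta_{k,-l}\langle\g_{(k)},\g'_{(l)}\rangle_\xi,\\
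H_\pm(\g,z)=\exp\Big(\pm\sum_{k\ge1}\frac mk\,a_{\mp k}(\g)z^{\pm k}\Big).
\end{gather*}
\end{proposition}

\begin{proof}
The first claim follows from the description of the products $\prod p_{k_t}(\g_t)$. The commutator follows from the derivation rule, since $P_{(k)}$ and $P_{(l)}$ are orthogonal unless $m\mid k+l$. The generating function of \eqref{E:basic} is $\prod_u\exp\sum_kp_k(\nu^u\g)\zeta^{uk}z^k/k$, and $\sum_u\zeta^{uk}\nu^u\g=m\g_{(-k)}$. This gives the formula for $H_+$, and taking its logarithm gives the claim on generators. The formula for $H_-$ holds because $f\mapsto f^\perp$ is multiplicative.
\end{proof}

In particular $\eta^\nu_n(\g)$ takes the value $\prod_tm\g_{(-k_t)}(g_t)$ at $x_\bk(\bg)$.

\subsection{Identification with twisted characters}
Let a cyclic group $\langle\varphi\rangle$ of order $m$ act on $\G$, preserving $\Sigma$ and $\xi$. Put $G=\G\rtimes\langle\varphi\rangle$ and $B=\C[G]$. Let $\G$ be even, and let $\varphi$ be even or, if $2\mid m$, of either parity. Define
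\begin{equation}\label{E:nu}
(\nu\g)(g)=(-1)^{|\varphi|}\g(\varphi g\varphi^{-1}).
\end{equation}
Let $\chi\in X$ be trivial on $\G$ and $\ve$, with $\chi(\varphi)=\zeta^{-1}$. Let $\mathcal T_n$ be the span of the $\chi$-twisted characters of those $B_n$-supermodules whose constituents under $\G^{(1)}$ lie in $\Sigma$.

\begin{theorem}\label{T:group}
Restriction to $\G_n$ is an isomorphism $\mathcal T_n\to R^\nu(\G_n)$. If $V$ affords $\g\in\Sigma$, then $\eta^\nu_n(\g)$ corresponds to a twisted character of $(\Ind_\G^GV)^{\otimes n}$.
\end{theorem}

\begin{proof}
Let $\tau\in\mathcal T_n$. By \eqref{E:inv}, $\tau(x_\bk(\bg))=0$ unless every $g_t$ lies in $\G$. So restriction is injective. By \eqref{E:conj} its image consists of class functions. As a function of $g_t\in\G$, the value $\tau(x_\bk(\bg))$ is a class function and a matrix coefficient of a module with constituents in $\Sigma$. Hence it lies in $P\otimes\C$. For $k=k_t$ and $y=\varphi^{\otimes k}$ we have
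\[
yx_k(g)y^{-1}=(-1)^{(k-1)|\varphi|}x_k(\varphi g\varphi^{-1}),\quad |y|=k|\varphi|,\quad\chi(y)=\zeta^{-k}.
\]
So \eqref{E:conj} says that this function lies in $P_{(-k)}$.

Give $\varphi^u\otimes V\subset\Ind_\G^GV$ the parity $u|\varphi|$, and let $j$ act on it by $\zeta^{-u}$. Then $j^{\otimes n}$ is an even $\chi$-intertwiner. For $g\in\G$,
\[
\str(j^kg)=\sum_u\zeta^{-uk}(\nu^{-u}\g)(g)=m\g_{(-k)}(g).
\]
By \eqref{E:cyc}, its twisted character restricts to $\eta^\nu_n(\g)$. By Lemma \ref{L:prod}, the product $\circ$ of even intertwiners restricts to the induction product. Surjectivity now follows from Proposition \ref{P:fock}.
\end{proof}

Suppose that $\Sigma$ contains all irreducible characters, $m=2$, and $\varphi$ is odd and acts trivially. Then $\nu=-1$, and $\Pi$ is a $\chi$-intertwiner. Thus $\mathcal T_n$ is the space $R^-(\widetilde H\G_n)$ of \cite{JW}, and $\eta_n^\nu(\g)$ is its basic spin character.

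\section{Vertex representations and $R^\nu_\G$}\label{S:vertex}

In this section we choose $\G$ and $\xi$ so as to obtain root lattices, and realize their twisted vertex representations.

\subsection{Twisted affine algebras}
Let $\fg$ be a simple Lie algebra of ADE type, with root lattice $Q$, roots $\Delta$ of square length $2$, and Cartan subalgebra $\mathfrak h=Q\otimes\C$. Let $\nu$ be any isometry of $Q$. Choose $m$ with $\nu^m=1$ and, if $m$ is even, $(\nu^{m/2}\alpha,\alpha)\in2\Z$ for all $\alpha\in Q$. Doubling a period achieves this.

We use the following theorem of Lepowsky \cite[Theorem 9.1]{L} (see also \cite{KP}). There is a lift $\hat\nu$ of $\nu$ to $\fg$ with $\hat\nu^m=1$. Its eigenspaces define $\widehat\fg[\nu]=\bigoplus_k\fg_{(k)}t^k\oplus\C\mathbf c$, where
\[
[xt^k,yt^l]=[x,y]t^{k+l}+\frac km\delta_{k,-l}(x,y)\mathbf c .
\]
There is a module $U$ for a central extension of $Q$, with an action of $\mathfrak h_{(0)}$. The Fock action of the $\mathfrak h_{(k)}t^k$ on $S\big(\bigoplus_{k>0}\mathfrak h_{(-k)}t^{-k}\big)\otimes U$, with $\mathbf c=1$, extends to an irreducible \emph{basic representation} of $\widehat\fg[\nu]$. In it, the series $\sum_k(x_\alpha)_{(k)}t^kz^{-k}$ of a root vector $x_\alpha$ acts as
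\begin{equation}\label{E:Lep}
\exp\Big(\sum_{k>0}\frac mk\alpha_{(-k)}t^{-k}z^k\Big)
\exp\Big(-\sum_{k>0}\frac mk\alpha_{(k)}t^kz^{-k}\Big)\,e_\alpha(z).
\end{equation}
Here $e_\alpha(z)$ acts on $U$ alone, as the product of a constant, a lift of $\alpha$ and an operator power of $z$.

The algebra $\widehat\fg[\nu]$ has type $X_N^{(r)}$, where $X_N$ is the type of $\fg$ and $r$ is the order of $\nu$ modulo the Weyl group \cite[Chapter 8]{K}.

\subsection{Two choices of $\G$}
(A) Let $\G\subset SL_2(\C)$ correspond to $\fg$. Let $\Sigma$ consist of all irreducible characters, and let $\xi$ be $2$ minus the natural character. By the McKay correspondence $P=Q\oplus\Z\delta$. Here the nontrivial irreducible characters are the simple roots, and the regular character $\delta$ spans the radical \cite{FJW1}. Extend $\nu$ by $\nu\delta=\epsilon\delta$, with either sign $\epsilon$.

(B) Let $\G$ be the group of homomorphisms from $Q$ to the fifth roots of unity. Its irreducible characters are the $\g_v$ with $v\in Q/5Q$. Put
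\[
\Sigma=\{\g_\alpha:\alpha\in\Delta\},\quad \nu\g_\alpha=\g_{\nu\alpha},\quad
\xi=\sum_{v\in\Delta-\Delta}\Big(2-\frac{(v,v)}2\Big)\g_v .
\]
The set $\Delta-\Delta$ has diameter $4\sqrt2<5\sqrt2$, so it embeds in $Q/5Q$. Hence $\langle\g_\alpha,\g_{\alpha'}\rangle_\xi=2-\frac12(\alpha-\alpha',\alpha-\alpha')=(\alpha,\alpha')$.

In both cases there is a $\nu$-equivariant surjection $P\to Q$, $\g\mapsto\bar\g$, which preserves the forms. Its kernel is the radical. Let $\overline R^\nu_\G$ be the quotient of $R^\nu_\G$ by the ideal generated by the $a_{-k}(\g)$ with $k>0$ and $\bar\g=0$. For $\bar\g\in\Delta$ define
\[
X(\g,z)=H_+(\g,z)H_-(\g,z)\,e_{\bar\g}(z)\quad\text{on } R^\nu_\G\otimes U.
\]

\subsection{Realization of the representations}

\begin{theorem}\label{T:affine}
Let $\nu$ be any automorphism of an ADE root lattice. In both cases {\rm(A)} and {\rm(B)}, the operators $a_k(\g)$ and $X(\g,z)$ define the basic representation of $\widehat\fg[\nu]$ on $\overline R^\nu_\G\otimes U$.

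For suitable $m$, the space $R^\nu_\G$ is the space $\bigoplus\mathcal T_n$ of twisted characters of the groups $(\G\rtimes\Z_m)\wr S_n$ or of their spin covers. This holds for every $\nu$ in case {\rm(B)}, and whenever $\epsilon\nu$ is a diagram automorphism in case {\rm(A)}. In particular, every twisted affine Lie algebra is realized on twisted characters with $\G\subset SL_2(\C)$.
\end{theorem}

\begin{proof}
The derivations $a_k(\g)$, $k>0$, kill the generators of the ideal, so all the operators descend. By Proposition \ref{P:fock}, the assignment $a_{-k}(\g)\mapsto\bar\g_{(-k)}t^{-k}$ identifies $\overline R^\nu_\G$ with $S\big(\bigoplus_{k>0}\mathfrak h_{(-k)}t^{-k}\big)$. It carries $a_k(\g)$ to $\bar\g_{(k)}t^k$ and $X(\g,z)$ to \eqref{E:Lep}. Lepowsky's theorem gives the first assertion.

For the second, by Theorem \ref{T:group} it suffices to write $\nu$ in the form \eqref{E:nu}. In case (B), let $\varphi$ be even and act by $g\mapsto g\circ\nu$. In case (A), every diagram automorphism is induced by the normalizer of $\G$ in $SL_2(\C)$ \cite{Sl}. One uses inversion for cyclic $\G$, the binary dihedral group of twice the order in type $D$, and the binary octahedral group in types $D_4$ and $E_6$. Let $\varphi$ act by this automorphism of $\G$, with $(-1)^{|\varphi|}=\epsilon$. Any $m$ divisible by twice its order will do.
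\end{proof}

Let $\mathcal A=\C[t^{\pm1},s^{\pm1}]$. The toroidal algebra is $(\fg\otimes\mathcal A)\oplus\Omega^1_{\mathcal A}/d\mathcal A$, where the second summand is central and
\[
[xf,yf']=[x,y]ff'+(x,y)\,f'df .
\]
Let $\widehat{\widehat\fg}[\nu,\epsilon]$ be the fixed subalgebra of the automorphism given by $\hat\nu$, $t\mapsto\zeta^{-1}t$ and $s\mapsto s^\epsilon$. Let $\mathrm{av}$ be the averaging projection onto it.

\begin{theorem}\label{T:toroidal}
In case {\rm(A)}, for every $\nu$ and $\epsilon$, the algebra $\widehat{\widehat\fg}[\nu,\epsilon]$ acts on $R^\nu_\G\otimes U$ so that
\[
\sum_k\mathrm{av}(x_\alpha s^lt^k)z^{-k}\longmapsto X(\alpha+l\delta,z)\qquad(\alpha\in\Delta,\ l\in\Z).
\]
\end{theorem}

\begin{proof}
We have $R^\nu_\G\otimes U=\mathcal D\otimes V$, where $V$ is the basic representation and $\mathcal D=\C[p_k(\delta):\zeta^{-k}=\epsilon]$. The unit $H(t)=H_+(\delta,t)$ of $\mathcal D[[t]]$ satisfies $H(\zeta^{-1}t)=H(t)^\epsilon$. So the substitution $s\mapsto H(t)$ is an equivariant homomorphism $\mathcal A\to\mathcal D((t))$.

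Together with $\frac1m\mathrm{Res}_{t=0}$ on differentials, it maps $\widehat{\widehat\fg}[\nu,\epsilon]$ homomorphically into the completion of $\mathcal D\otimes\widehat\fg[\nu]$ in positive powers of $t$. This completion acts on $\mathcal D\otimes V$, because each vector is killed by $\fg_{(k)}t^k$ for large $k$. The series in the statement acts as $H(z)^lX(\alpha,z)$. This equals $X(\alpha+l\delta,z)$, since $H_-(\delta,z)=1$.
\end{proof}

The vertex operators of \cite{JW} are those with $\nu=-1$, $\epsilon=-1$ and $m=2$, up to the normalization of $e_\alpha$.

\section{The projective character tables of $G_n$}\label{S:table}

In this section $G$ is again arbitrary and $n\ge2$. We first treat the algebras $B_n^\sigma$, which by Proposition \ref{P:cocycle} cover all classes with $\kappa=0$. We then deduce the case $\kappa=1$.

\subsection{Monomial intertwiners}
Fix $\la\in\Lambda_n$, and let $T\subset X$ be its stabilizer under \eqref{E:action}. For $\chi\in T$, take the $\circ$-product of the maps $j^{\otimes h}\otimes K:V_i\to V_{\chi i}$ of Sect.~\ref{SS:M}, and reorder the factors. We call a nonzero multiple of the result a \emph{monomial} $\chi$-intertwiner of $M_\la$. The operators $\Pi$ and $F_i$ are monomial.

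When the factors are ordered along the orbits of $\chi$ on $I$, a monomial intertwiner becomes a $\circ$-product of intertwiners as in Lemma \ref{L:norm}, with the sign given by \eqref{E:R}. So its twisted character is the explicit finite sum given by Lemmas \ref{L:prod}, \ref{L:norm} and \ref{L:local}.

Products of monomial intertwiners are monomial. They are computed from the sign rule, \eqref{E:R}, and
\begin{equation}\label{E:mult}
\begin{gathered}
(j^{\otimes h}\otimes K)(j'^{\otimes h}\otimes K')=(-1)^{\binom h2|j||j'|}(jj')^{\otimes h}\otimes KK',\\
K_\mu^2=\Pi^2=F^2=1,\qquad C^2=(-1)^{\binom h2},\\
\Pi F=-F\Pi,\qquad C\Pi=(-1)^h\Pi C,\qquad CF=(-1)^hFC.
\end{gathered}
\end{equation}

\begin{lemma}\label{L:inner}
For each $\chi\in T$ there is a monomial $\chi$-intertwiner $J_\chi$ such that
\[
J_\chi^\natural=2^{-q}\sum_E(-1)^{|F_E||J_\chi|}F_EJ_\chi F_E^{-1}
\]
is nonzero. Then $J^\natural_\chi$ is a unit of $\cS_\la$, and up to a scalar it is the only $\chi$-intertwiner in $\cS_\la$. Moreover $\tr(J_\chi^\natural x)=\tau_{\Pi J_\chi}(x)$ for $x\in B_n$.
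\end{lemma}

\begin{proof}
Expand a monomial $\chi$-intertwiner as $J=\sum_EF_Ey_E$ by \eqref{E:End}. Uniqueness of the expansion shows that each $y_E\in\cS_\la$ is a $\chi$-intertwiner. After multiplying $J$ by a suitable $F_E^{-1}$, we may assume $y_\emptyset\ne0$.

Conjugation by $F_i$, multiplied by $(-1)^{|J|}$, negates $F_Ey_E$ if $i\in E$ and fixes it otherwise. Hence $J^\natural=y_\emptyset$. If $i\in E$ and $F_Ey_Ex$ is even, then it anticommutes with $F_i$ and has trace zero. Odd operators also have trace zero. Thus $\tr(J^\natural x)=\tr(Jx)=\tau_{\Pi J}(x)$.

A nonzero $\chi$-intertwiner $y\in\cS_\la$ generates the graded ideal $y\cS_\la=\cS_\la y$, so it is a unit. The ratio of two of them supercommutes with $\cS_\la$, and is a scalar by \eqref{E:End}.
\end{proof}

Fix such $J_\chi$, with $J_1=1$. Then
\[
J^\natural_\chi J^\natural_\psi=c_\la(\chi,\psi)J^\natural_{\chi\psi}.
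\]
The scalars $c_\la$ are found by expanding both sides with \eqref{E:R} and \eqref{E:mult} in the $2^q$ independent monomials $F_EJ_{\chi\psi}$. The number of terms is bounded in terms of $G$ alone.

\subsection{The character formula}
For $a\in A$ put $\chi_a=\beta(a,\cdot)\in X$. Let $Z$ be the set of $a\in A$ such that $\chi_a\in T$ and
\begin{equation}\label{E:Z}
\psi(a)\,c_\la(\psi,\chi_a)=(-1)^{|J_\psi||J_{\chi_a}|}\,c_\la(\chi_a,\psi)\quad\text{for all }\psi\in T.
\end{equation}

\begin{theorem}\label{T:table}
The set $Z$ is a subgroup of $A$. Exactly $|Z|$ functions $\theta:Z\to\C^\times$ satisfy
\begin{equation}\label{E:theta}
c_\la(\chi_a,\chi_b)\,\theta(a)\theta(b)=\sigma(b,a)\,\theta(a+b).
\end{equation}
The irreducible characters of $B_n^\sigma$ correspond bijectively to the pairs $(\la,\theta)$, where $\la$ runs over representatives of the $X$-orbits on $\Lambda_n$. For $x\in G_n$ of degree $a$,
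\begin{equation}\label{E:table}
\phi_{\la,\theta}(x\otimes u_a)=
\begin{cases}
\sqrt{\dfrac{|A|}{2^{q}\,|T|\,|Z|}}\;\theta(a)\,\tau_{\Pi J_{\chi_a}}(x)&\text{if }a\in Z,\\[2mm]
0&\text{otherwise}.
\end{cases}
\end{equation}
The last factor is given by Lemmas \ref{L:prod}--\ref{L:local} and the values {\rm(a)--(d)}.
\end{theorem}

\begin{proof}
The sum $W$ of the $\cS_{\la'}$ over the orbit of $\la$ is an $A$-graded ideal of $B_n$. The algebra $B^\sigma_n$ is the direct sum, over the orbits, of the semisimple algebras $\bigoplus_aW_a\otimes u_a$. Put
\[
\cS_a=\{y\in\cS_\la: y^\psi=\psi(a)y\text{ for all }\psi\in T\}.
\]
The projection $W_a\to\cS_a$ is bijective, with inverse $y\mapsto\sum_{\psi\in X/T}\psi(a)^{-1}y^\psi$. So it suffices to find the irreducible characters of
\[
D=\bigoplus_{a\in A}\cS_a\otimes u_a .
\]

We first compute the center of $D$, which is $A$-graded. Since $(-1)^p\in T$, the elements of $\cS_a$ have parity $p(a)$. For $y\in\cS_{-a}$, the element $y\otimes u_a^{-1}$ is central if and only if
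\[
yx=\frac{\sigma(a,b)}{\sigma(b,a)}\,xy\qquad(x\in\cS_b,\ b\in A).
\]
By \eqref{E:beta}, this says that $y$ is a $\chi_a$-intertwiner of $M_\la$. A nonzero such $y$ forces $\chi_a\in T$, and it is a multiple of $J^\natural_{\chi_a}$ by Lemma \ref{L:inner}. For $\psi\in T$ we have $y^\psi=(-1)^{|J_\psi||y|}J^\natural_\psi y(J_\psi^\natural)^{-1}$. Hence $J^\natural_{\chi_a}$ lies in $\cS_{-a}$ exactly when \eqref{E:Z} holds.

So the units $z_a=J^\natural_{\chi_a}\otimes u_a^{-1}$, $a\in Z$, form a basis of the center. In particular $Z$ is a subgroup, and
\[
z_az_b=c_\la(\chi_a,\chi_b)\,\sigma(b,a)^{-1}z_{a+b}.
\]
The center is semisimple, so it has $|Z|$ characters. They are the maps $z_a\mapsto\theta(a)^{-1}$, with $\theta$ a solution of \eqref{E:theta}. The corresponding primitive central idempotents are $e_\theta=|Z|^{-1}\sum_a\theta(a)z_a$. This proves the parametrization.

The irreducible character $\phi$ belonging to $e_\theta$ satisfies $\phi(1)\phi(y)=\mathrm{reg}(e_\theta y)$, where $\mathrm{reg}$ is the regular character of $D$. The latter vanishes in nonzero degrees. As a left $\cS_0$-module, $D$ is a sum of $|A|/|T|$ copies of $\cS_\la$. By \eqref{E:End}, the regular character of $\cS_\la$ is $2^{-q}(\dim M_\la)\tr_{M_\la}$. Therefore $\phi(x\otimes u_a)=0$ for $a\notin Z$, while for $a\in Z$,
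\[
\phi(1)\,\phi(x\otimes u_a)=\frac{|A|\dim M_\la}{2^q|T||Z|}\;\theta(a)\tr_{M_\la}(J^\natural_{\chi_a}x).
\]
Taking $x=1$ gives $\phi(1)$. Formula \eqref{E:table} then follows from Lemma \ref{L:inner}.
\end{proof}

\subsection{The remaining cocycles}
Let $\alpha$ have $\kappa=1$. The Pin cover of the orthogonal group gives a projective homomorphism $\rho:\Z_2\wr S_n\to Cl_n^\times$. It sends the $u$th sign change to $c_u$, and $s_u$ to $(c_u-c_{u+1})/\sqrt2$. The permutation underlying $x_\bk(\bg)$ is a product of $n-r$ distinct $s_u$. Let $y_\bk$ be the corresponding product of the elements $c_u\rho(s_u)=(1-c_uc_{u+1})/\sqrt2$.

\begin{proposition}\label{P:kappa}
The ordinary tensor product $\C^\alpha[G_n]\otimes Cl_n$ is a twisted group algebra of $(G\times\Z_2)\wr S_n$ with $\kappa=0$. Its irreducible characters $\phi'$ are therefore given by Theorem \ref{T:table}. The formula
\[
\phi(x_\bk(\bg))=2^{(n-r)/2-\lfloor n/2\rfloor}\,\phi'\big(x_\bk(\bg)\otimes y_\bk\big)
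\]
gives the irreducible $\alpha$-characters of $G_n$. Each occurs once if $n$ is even and twice if $n$ is odd.
\end{proposition}

\begin{proof}
The group $(G\times\Z_2)\wr S_n$ consists of the pairs $(x,w)$ in $G_n\times(\Z_2\wr S_n)$ with the same underlying permutation. For fixed $x$, the elements $\rho(w)$ form a basis of $Cl_n$. So the $x\otimes\rho(w)$ form a twisted group basis of the tensor product. The elements $s_1$ and $s_3$ anticommute in each factor, hence commute in the product.

The irreducible characters are the products of an irreducible $\alpha$-character with an irreducible character of $Cl_n$. There is one of the latter for even $n$, and there are two for odd $n$. Each has degree $2^{\lfloor n/2\rfloor}$ and vanishes on nonconstant even monomials. Finally, $y_\bk$ is even and has constant term $2^{-(n-r)/2}$.
\end{proof}

\subsection{Vertex operators and examples}
Take $\G=1$ and $\xi=1$ in Sect.~\ref{S:fock}, and write $H_+H_-=\sum_kX_{-k}z^k$ for the trivial character. Then $X_{-\mu_1}\cdots X_{-\mu_l}1$ equals $s_\mu$ for $(\nu,m)=(1,1)$, and $Q_\mu$ for $(\nu,m)=(-1,2)$ \cite{J,M}. So the factors (a) and (c) in \eqref{E:table} are matrix coefficients of vertex operators, while (b) and (d) are in closed form.

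The proof of Theorem \ref{T:table} is unchanged if $A$ is replaced by a quotient through which $p$ and $\sigma$ factor. We use this in two examples.

\begin{remark}
For $\widetilde H\G_n$, all $B^i$ have type $Q$, and we may take $A=\Z_2$. Then $T=X$, and $Z$ is $0$ or $A$ according as $l(\la)$ is even or odd. The constant in \eqref{E:table} is $2^{-\lceil q/2\rceil}$. The case $a=0$ gives the products of $Q$-functions of \cite{JW}. The case $a=1$ gives the values on the odd classes, which are the subject of \cite{HJ2}.
\end{remark}

\begin{remark}
Let $G$ be abelian, $B=\C[G]$, $p=0$ and $A=G$, and let $\sigma$ be any bicharacter of $G$. The resulting cocycles can have arbitrarily large order. Here $I=X$ is the dual group, and we may take all $j=K=1$. Then $c_\la=1$ and $Z=\{a\in T^\perp:\chi_a\in T\}$.

Let $x=x_\bk(\bg)$ have degree $a\in Z$. Let $d$ be the order of $\chi_a$, and let $\g_1,\dots,\g_s$ represent the cosets of $\langle\chi_a\rangle$ in $X$. The value $\phi_{\la,\theta}(x\otimes u_a)$ is zero unless $d\mid k_t$ and $\chi_a(g_t)=1$ for all $t$. In that case it equals
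\[
\sqrt{\frac{|G|}{|T||Z|}}\;\theta(a)\,d^{\,r}\sum_f\ \prod_{t=1}^r\g_{f(t)}(g_t)\prod_{o=1}^s\Big\langle s_{\la(\g_o)},\prod_{f(t)=o}p_{k_t/d}\Big\rangle,
\]
where $f$ runs over all maps $\{1,\dots,r\}\to\{1,\dots,s\}$.
\end{remark}

\end{document}
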